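\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[Common $K$-types of supercuspidal and principal series]{A short proof that supercuspidal and principal series representations share infinitely many $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nevins states that a Deligne--Lusztig supercuspidal representation of a split $p$-adic group and a compatible principal series, restricted to a hyperspecial maximal compact subgroup, have common irreducible components of arbitrarily large depth. We give a proof of about one page, using only root subgroups, complete reducibility and Frobenius reciprocity. It applies to any compact open subgroup and to any smooth representation in which no root subgroup fixes a nonzero vector. The only compatibility needed is that the central characters agree.
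\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a nonarchimedean local field. Let $G$ be the group of $k$-points of a split connected reductive $k$-group that is not a torus. Fix a Borel subgroup $B=SU$, where $S$ is a split maximal torus and $U$ is the unipotent radical. Write $S_0$ for the maximal compact subgroup of $S$, $Z$ for the centre of $G$, and $U_\alpha$ for the root subgroup of a root $\alpha$. All representations and characters are smooth and complex. Characters of $S$ are extended to $B$ trivially on $U$.

\subsection*{The theorem}
Suppose for the moment that $G$ is semisimple and simply connected. For a vertex $x$ in the apartment of $S$, let $G_x$ be its stabilizer, a compact open subgroup. Let $\mathcal G_x=G_x/G_{x,0+}$ be its finite reductive quotient, and let $Z_x\subseteq G_x$ be the preimage of the centre of $\mathcal G_x$. The depth of an irreducible representation of $G_x$ is the least $r\ge0$ such that it is trivial on the open normal Moy--Prasad subgroup $G_{x,r+}$.

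\begin{thm}[{Nevins \cite[Theorem 7.4]{N14}}]\label{A}
Let $G$ be split, semisimple and simply connected, and let $k$ have odd residual characteristic. Let $x,y$ be vertices in the apartment of $S$, with $y$ special. Let $\tau$ be a Deligne--Lusztig cuspidal representation of $\mathcal G_x$, inflated to $G_x$, and let $\widehat\theta$ be the character by which $Z_x$ acts on it. Let $\chi$ be a character of $S$ such that, for some element $w$ of the Weyl group, ${}^w\chi$ agrees with $\widehat\theta$ on $S\cap Z_x$. Then the restrictions to $G_y$ of
\[
\cind_{G_x}^G\tau\qquad\text{and}\qquad \Ind_B^G\chi
\]
have infinitely many distinct irreducible components in common, of arbitrarily large depth.
\end{thm}

\subsection*{Previous work}
In rank one the restrictions are known explicitly; see Casselman \cite{Cas} and Hansen \cite{Han} for $\GL_2$, and Nevins \cite{N05,N13} for $\SL_2$. For general groups, Latham and Nevins \cite{LN} give criteria, in terms of the building, for Mackey components of tame supercuspidal representations to intertwine with non-cuspidal representations.

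The only proof of Theorem~\ref{A} that I know is the original one in \cite{N14}, cited here with the numbering of the arXiv version. It uses:
\begin{itemize}
\item the Bruhat--Tits description of stabilizers of subsets of an apartment (\S3);
\item a parametrization of $G_y\backslash G/G_x$ and the Mackey decomposition (\S\S4--5);
\item admissibility, or depth estimates for Mackey components (Theorem 5.3);
\item the Deligne--Lusztig character formula (\S6);
\item a filtration of the restricted principal series, and the invariance of that restriction under $\chi\mapsto{}^w\chi$ (\S7).
\end{itemize}

\subsection*{What is new}
The proof below uses none of these. It isolates the one relevant property of the representation $V=\cind_{G_x}^G\tau$, which is immediate from compactness of supports:
\begin{equation}\tag{$*$}\label{star}
\text{no root subgroup $U_\alpha$ fixes a nonzero vector of $V$.}
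\end{equation}
It gives the following stronger statement, for any $k$ and any split reductive $G$ as in the first paragraph.

\begin{thm}\label{B}
Let $V$ be a representation of $G$ satisfying \eqref{star}. Let $\chi$ be a character of $S$ such that $Z\cap S_0$ acts by $\chi$ on some nonzero vector of $V$. Then for any compact open subgroups $K'\subseteq K$ of $G$, some irreducible representation of $K$ that is nontrivial on $K'$ occurs in both $V$ and $\Ind_B^G\chi$.
\end{thm}

As in \cite{N14}, the task is to find a vector on which $S_0$ acts by a prescribed character. Nevins looks for it inside $\tau$, by computing characters. We look for it in all of $V$, where it can be built one root at a time. The tool is the classical little-group argument for the $ax+b$ group, which also underlies the Kirillov model (see \cite{BZ}). We then translate the vector by a torus element, a device familiar from the theory of Jacquet modules. Both arguments are given in full.

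Section~\ref{proof} contains the whole proof. Section~\ref{compl} is not needed for it. There we apply Theorem~\ref{B} to arbitrary irreducible representations. We also show that a character identity used in the original proof fails for $\Sp_4$, so that avoiding characters closes a gap. The same example shows that the other principal result of \cite{N14}, Theorem~6.4, needs a stronger hypothesis.

\section{The proof}\label{proof}

We use three basic facts about split groups \cite[II.1]{Jan}.
\begin{enumerate}
\item[(F1)] Each $U_\alpha$ is closed in $G$, and there is an isomorphism of topological groups $u_\alpha\colon k\to U_\alpha$ with $s\,u_\alpha(b)\,s^{-1}=u_\alpha(\alpha(s)b)$ for $s\in S$ and $b\in k$.
\item[(F2)] $Z$ is the intersection of the kernels of the roots $\alpha\colon S\to k^\times$.
\item[(F3)] $B=S\ltimes U$, and multiplication $\prod_{\alpha>0}U_\alpha\to U$, in any fixed order, is a homeomorphism.
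\end{enumerate}
We also use that a smooth representation of a profinite group is a direct sum of finite-dimensional irreducible representations.

Let $V$ and $\chi$ be as in Theorem~\ref{B}. For a subgroup $H\subseteq B$, a \emph{$\chi$-vector for $H$} is a nonzero $v\in V$ with $hv=\chi(h)v$ for all $h\in H$.

\begin{lemma}
Let $T$ be a closed subgroup of $S_0$ and let $\alpha$ be a root. If $V$ has a $\chi$-vector for $T\cap\ker\alpha$, then it has a $\chi$-vector for $T$.
\end{lemma}

\begin{proof}
Let $v$ be a $\chi$-vector for $T\cap\ker\alpha$. By smoothness, the set $\{s\in T: sv\neq\chi(s)v\}$ is closed, hence compact. It does not meet $\ker\alpha$. So there is $0<\varepsilon\le1$ such that
\begin{equation}\label{eps}
s\in T,\quad |\alpha(s)-1|<\varepsilon\quad\Longrightarrow\quad sv=\chi(s)v .
\end{equation}

By \eqref{star}, choose $a\in k$ with $u_\alpha(a)v\ne v$. The compact additive group $A=\{b\in k:|b|\le|a|/\varepsilon\}$ contains $a$ and acts on $V$ through $u_\alpha$. Decompose $V=\bigoplus_\psi V_\psi$ according to the characters $\psi$ of $A$, and write $v=\sum_\psi v_\psi$. For $s\in T$ we have $|\alpha(s)|=1$, so (F1) gives
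\[
sV_\psi=V_{s\psi},\qquad\text{where } (s\psi)(b)=\psi(\alpha(s)^{-1}b).
\]
Since $u_\alpha(a)v\neq v$, we can fix $\psi$ with $v_\psi\ne0$ and $\psi(a)\neq1$. Its stabilizer $T_\psi$ in $T$ contains the stabilizer of $v_\psi$ in $T$, so it is open and has finite index.

Let $s\in T_\psi$. Then $\psi$ is trivial on $(\alpha(s)-1)A$, so this set does not contain $a$. By the definition of $A$, this forces $|\alpha(s)-1|<\varepsilon$. Hence $sv=\chi(s)v$ by \eqref{eps}, and taking $\psi$-components gives $sv_\psi=\chi(s)v_\psi$. Therefore the vector
\[
\sum_{s\in T/T_\psi}\chi(s)^{-1}\,s v_\psi
\]
is well defined, and $T$ acts on it by $\chi$. It is nonzero because its terms are nonzero and lie in distinct summands $V_{s\psi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Step 1: a $\chi$-vector for $S_0$.}
List the roots as $\alpha_1,\dots,\alpha_n$. Put $T_0=S_0$ and $T_i=T_{i-1}\cap\ker\alpha_i$. By (F2), $T_n=Z\cap S_0$, so there is a $\chi$-vector for $T_n$. Applying the Lemma $n$ times gives a $\chi$-vector $v$ for $S_0$.

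\smallskip
\emph{Step 2: a $\chi$-vector for $B\cap K$ that is not fixed by $K'$.}
Choose $t\in S$ with $|\alpha(t)|>1$ for all $\alpha>0$. (For instance, evaluate the sum of the positive coroots at the inverse of a uniformizer.) We show that $t^mv$ has both properties for large $m$. It is a $\chi$-vector for $S_0$ because $S$ is abelian.

The group $B\cap K$ is compact, so it lies in $S_0C$ for some compact set $C\subseteq U$. By (F1) and (F3), for large $m$ the set $t^{-m}Ct^m$ lies in the open stabilizer of $v$. Then $C$ fixes $t^mv$, so $t^mv$ is a $\chi$-vector for $B\cap K$.

Now take a negative root $\beta$ and, by \eqref{star}, an element $u\in U_\beta$ that moves $v$. Then $t^mut^{-m}$ moves $t^mv$. This element lies in $K'$ for large $m$, because $|\beta(t)|<1$.

\smallskip
\emph{Step 3: Frobenius reciprocity.}
Fix such an $m$, and write $V$ as a direct sum of irreducible representations of $K$. In some summand $\sigma$, the component of $t^mv$ is not fixed by $K'$. That component is again a $\chi$-vector for $B\cap K$. Thus $\sigma$ is nontrivial on $K'$, and $\chi$ is a direct summand of $\sigma|_{B\cap K}$. By Frobenius reciprocity, $\sigma$ embeds in $\Ind_{B\cap K}^K\chi$. The latter is the $K$-subrepresentation of $\Ind_B^G\chi$ formed by the functions supported on the open set $BK$. (Normalizing the induction changes nothing, since the modulus character is trivial on $B\cap K$.)
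\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The space $V=\cind_{G_x}^G\tau$ is nonzero and consists of compactly supported functions on $G$, with $G$ acting by right translation. The support of a nonzero function fixed by $U_\alpha$ would contain a coset $gU_\alpha$, which is closed and not compact. So \eqref{star} holds.

The centre $Z$ is finite, so $Z\subseteq S_0\subseteq G_x$. Being central, it lies in $Z_x$. Hence it acts on $V$ by $\widehat\theta|_Z={}^w\chi|_Z=\chi|_Z$. For each $r\geq 0$, Theorem~\ref{B} with $K=G_y$ and $K'=G_{y,r+}$ now gives a common irreducible component of depth greater than $r$. In particular there are infinitely many distinct ones.
\end{proof}

\section{Complements}\label{compl}

\subsection{Arbitrary irreducible representations}

\begin{cor}
Let $G$ be split, simply connected and almost simple, and let $K$ be a compact open subgroup containing $Z$. Let $V$ be a nontrivial irreducible representation of $G$ with central character $\omega$, and let $\chi$ be any character of $S$. If $\chi|_Z=\omega$, then $V$ and $\Ind_B^G\chi$ have infinitely many irreducible representations of $K$ in common. Otherwise they have none.
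\end{cor}

\begin{proof}
The last assertion holds because $Z\subseteq K$ acts on $\Ind_B^G\chi$ by $\chi$. Any finite set of irreducible representations of $K$ is trivial on a common open subgroup. So by Theorem~\ref{B}, the first assertion follows once we check \eqref{star}. This is well known (compare \cite{Pra}), and we recall the argument.

Suppose that the stabilizer $L$ of a nonzero vector contains $U_\alpha$. Normalize $u_{\pm\alpha}$ so that they come from a homomorphism $\SL_2(k)\to G$. Since $L$ is open, it contains $u_\alpha(a)u_{-\alpha}(-a^{-1})u_\alpha(a)$ for $|a|$ large. This element conjugates $U_\alpha$ to $U_{-\alpha}$. So $L$ contains the image of $\SL_2(k)$, and in particular $\alpha^\vee(k^\times)$.

If $\langle\beta,\alpha^\vee\rangle\ne0$, then every element of $U_\beta$ has $\alpha^\vee(k^\times)$-conjugates arbitrarily close to $1$, so $U_\beta\subseteq L$. The root system is irreducible, so by repeating the argument we find that $L$ contains every root subgroup. These generate $G$, as $G$ is simply connected \cite{St}. Hence $V$ is trivial, a contradiction.
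\end{proof}

\subsection{The character identity in the original proof}
Let $\mathcal T$ be a minisotropic maximal torus of $\mathcal G_x$. Equation (6.3) of \cite{N14} asserts that the Deligne--Lusztig character $R_{\mathcal T}(\theta)$ vanishes at every noncentral element of the split torus. It is used in the proof of Theorem~\ref{A} given there, through Proposition~7.5.

It is also used for \cite[Theorem 6.4]{N14}. That theorem concerns two Deligne--Lusztig cuspidal representations $\tau_1,\tau_2$ with the same torus and the same central character. It asserts that the Mackey components
\[
M_i(g)=\Ind_{G_y\cap gG_xg^{-1}}^{G_y}{}^g\tau_i\qquad(i=1,2)
\]
are isomorphic for all $g$ in a certain infinite set of ``interior'' elements of $S$. The following example contradicts both assertions.

Let $G=\Sp_4(k)$, where the residue field of $k$ has odd order $q\ge9$. Take $x=y$ with $K=G_x$ the group of integral points, so that $\mathcal G_x=\Sp_4(\mathbb F_q)$. Consider the subgroup $\mathcal C=\SL_2(\mathbb F_q)\times\SL_2(\mathbb F_q)$ and its anisotropic torus $\mathcal T=\mu_{q+1}\times\mu_{q+1}$. Let $s=(I_2,-I_2)\in S_0$. Its reduction $\bar s$ is noncentral and lies in both the split torus and $\mathcal T$. The centralizer of $\bar s$ is $\mathcal C$, and its conjugates in $\mathcal T$ are $\pm\bar s$. The formula for Deligne--Lusztig characters at semisimple elements \cite[\S7.5]{Car} therefore gives
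\[
R_{\mathcal T}(\theta)(\bar s)
=\frac{|\mathcal C|}{q^2\,|\mathcal T|}\bigl(\theta(\bar s)+\theta(-\bar s)\bigr)
=(q-1)^2\bigl(\theta(\bar s)+\theta(-\bar s)\bigr).
\]

Let $\eta$ be a faithful character of $\mu_{q+1}$, and put $\theta_1=\eta\otimes\eta^3$ and $\theta_2=\eta^2\otimes\eta^4$. The Weyl group of $\mathcal T$ acts by permuting and inverting the factors, so both characters are in general position, since $q+1\ge10$. Both are trivial on the centre. But the cuspidal representations $\tau_i=R_{\mathcal T}(\theta_i)$ satisfy
\[
\tr\tau_1(\bar s)=-2(q-1)^2,\qquad \tr\tau_2(\bar s)=2(q-1)^2 .
\]
This contradicts \cite[(6.3)]{N14}.

Now let $g\in S$. The trace of $s$ on $M_i(g)$ is the sum of $\tr\tau_i\bigl((hg)^{-1}s\,hg\bigr)$ over those $h\in K/(K\cap gKg^{-1})$ for which $(hg)^{-1}s\,hg\in K$. The number $N$ of such cosets does not depend on $i$, and $N\ge1$ because $h=1$ qualifies. Each of these conjugates of $s$ reduces to an involution with characteristic polynomial $(X^2-1)^2$. The eigenspaces of such an involution are orthogonal symplectic planes, so it is conjugate to $\bar s$ in $\Sp_4(\mathbb F_q)$. The two traces are therefore $-2N(q-1)^2$ and $2N(q-1)^2$. Hence $M_1(g)\not\cong M_2(g)$ for every $g\in S$, contrary to \cite[Theorem 6.4]{N14}.

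That theorem is repaired by assuming that $\theta_1$ and $\theta_2$ agree on every element of $\mathcal T$ that is conjugate into the split torus. The Deligne--Lusztig character formula then shows that $\tau_1$ and $\tau_2$ agree on a Borel subgroup, which is what Nevins's argument needs. Theorem~\ref{A} requires no change, as Section~\ref{proof} shows.

\end{document}
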